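\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sE}{\mathsf E}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
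\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\title{Exceptional isomorphisms and equations for the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larson, Li, Payne, and Proudfoot proved that the $K$-ring and the Chow ring of a wonderful variety are isomorphic over the integers, with a Hirzebruch--Riemann--Roch-type formula. We prove this for every smooth complex projective variety that satisfies the K\"unneth formula in $K$-theory and whose diagonal is the zero scheme of a regular section of a vector bundle. The Todd class is replaced by the total Chern class of that bundle on one factor. Wonderful models of subspace arrangements carry such bundles, and the original formula is a special case. The ring isomorphism extends to determinantal diagonals and to algebraic cobordism. As an application, we prove over $\C$ the conjecture of Pragacz, Srinivas, and Pati that a smooth quadric has the diagonal property only in dimensions $1$, $2$, and $4$.
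\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety, with Grothendieck ring $K(X)$ and Chow ring $A(X)$. These rings agree over $\Q$, but they need not agree over $\Z$. For the wonderful variety $W_\cA$ of a hyperplane arrangement indexed by a set $E$, Larson, Li, Payne, and Proudfoot \cite[Theorem 1.2]{LLPP} found a ring isomorphism $\zeta\colon K(W_\cA)\to A(W_\cA)$ such that
\begin{equation}\label{eq:LLPP}
\zeta\big(1-[\cL_F^{-1}]\big)=h_F\qquad\text{and}\qquad \chi(W_\cA,\xi)=\deg\left(\frac{\zeta(\xi)}{1-h_E}\right).
\end{equation}
Here $\cL_F$ is a line bundle attached to a flat $F$, and $h_F=c_1(\cL_F)$. They also treat augmented wonderful varieties and $\overline{\mathcal M}_{0,n}$. The Boolean cases are due to \cite{BEST,EHL}, and a type B analogue appears in \cite{EFLS}.

Gandhi and Partida \cite{GP} lifted the ring isomorphism to algebraic cobordism. They list projective spaces, del Pezzo surfaces, and complete flag varieties as the other examples known to them, and they ask for a systematic study of the varieties with this behavior. Dupraz, Gross, and Monin \cite{DGM} give a numerical criterion for such isomorphisms, which compares the Snapper and volume polynomials in a chosen basis of line bundles.

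Our goal is to give a geometric criterion. We show that both the isomorphism and the formula in \eqref{eq:LLPP} come from the equations of the diagonal in $X\times X$. The argument needs no presentation of either ring, and it does not require $A(X)$ to be generated by divisors.

\subsection{Definitions}
Throughout, $X$ is a smooth connected projective variety of dimension $d$ over $\C$. We call $X$ {\bf K\"unneth} if the exterior product $K(X)\otimes K(X)\to K(X\times X)$ is surjective. This holds when $X$ has a paving by affine spaces or a full exceptional collection.

A {\bf diagonal bundle} for $X$ is a vector bundle $\Theta$ of rank $d$ on $X\times X$, together with a section $s$ whose zero scheme is the diagonal $\Delta$. Its existence is the \emph{diagonal property} of Pragacz, Srinivas, and Pati \cite{PSP}. More generally, we say that the diagonal is {\bf determinantal} if its ideal is generated by the maximal minors of a map of vector bundles $\cF_0\to\cF_1$ with $\rk\cF_1-\rk\cF_0=d-1$. A diagonal bundle is the case $\cF_0=\cO$.

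An {\bf exceptional isomorphism} is a ring isomorphism $\zeta\colon K(X)\to A(X)$ such that, for every subvariety $Z$, the class $\zeta([\cO_Z])$ equals $[Z]$ plus terms of higher codimension.

\subsection{Exceptional isomorphisms from diagonal bundles}
Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be K\"unneth, let $(\Theta,s)$ be a diagonal bundle for $X$, and let $p\in X$. There is an exceptional isomorphism $\zeta_\Theta\colon K(X)\to A(X)$ such that
$$\chi(X,\xi)=\deg\Big(\zeta_\Theta(\xi)\cdot c\big(\Theta|_{X\times\{p\}}\big)\Big)\qquad\text{for all }\xi\in K(X).$$
Suppose that $(X',\Theta',s')$ is a second such triple, that $\pi\colon X\to X'$ is a morphism, and that some map $\Theta\to(\pi\times\pi)^*\Theta'$ takes $s$ to the pullback of $s'$. Then $\zeta_\Theta\circ\pi^*=\pi^*\circ\zeta_{\Theta'}$.
\end{theorem}

\begin{remark}
Neither hypothesis can be omitted. Quadrics are K\"unneth, but most have no exceptional isomorphism (Section \ref{sec:obstruction}). A curve of genus $g$ has the diagonal bundle $\cO(\Delta)$, and for $\xi=1$ the formula would read $1-g=1$.
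\end{remark}

\subsection{Wonderful varieties}
Let $V$ be a finite dimensional vector space. Let $\cG$ be a finite set of nonzero subspaces of $V$ with $V\in\cG$. We assume that $\cG$ is a {\bf building set}: every sum $C$ of members of $\cG$ is the direct sum of the maximal members of $\cG$ contained in $C$. Write $\PP(G^*)$ for the space of hyperplanes in $G$. The {\bf wonderful model} $W_\cG$ of De Concini and Procesi \cite{DCP} is the smooth variety obtained by closing up the image of
$$\PP(V^*)\dashrightarrow\prod_{G\in\cG}\PP(G^*),\qquad U\mapsto (U\cap G)_{G\in\cG}.$$
Let $\cL_G$ be the pullback of $\cO(1)$ from the factor $\PP(G^*)$, and put $h_G=c_1(\cL_G)$.

\begin{theorem}\label{wonderful}
The variety $W_\cG$ is K\"unneth, and it has a diagonal bundle $\Theta$ with
$$c\big(\Theta|_{W_\cG\times\{p\}}\big)=\frac1{1-h_V}\qquad\text{and}\qquad \zeta_\Theta\big(1-[\cL_G^{-1}]\big)=h_G\quad\text{for all }G\in\cG.$$
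\end{theorem}

Taking for $\cG$ the spans of the linear forms in the nonempty flats of $\cA$ gives $W_\cA$. Adding one common new coordinate to all of these spans gives the augmented wonderful variety, and the irreducible flats of the braid arrangement give $\overline{\mathcal M}_{0,n}$. Thus \cite[Theorems 1.2 and 1.4]{LLPP} over $\C$ are instances of Theorem \ref{main}.

\begin{remark}
Our proof needs characteristic zero, whereas \eqref{eq:LLPP} holds over every field. That generality can be recovered from the complex case. On a fixed monomial in the generators, both sides of the formula for $\chi$ are valuative invariants of the matroid \cite{BEST,EHL}, and such invariants are determined by matroids realizable over $\C$ \cite{DF}. The isomorphism then follows from the formula as in \cite[Section 3]{LLPP}.
\end{remark}

\subsection{Determinantal diagonals and cobordism}
Let $\Omega^*$ be algebraic cobordism \cite{LM}, let $\LL$ be the Lazard ring, and let $\ominus$ denote subtraction in the universal formal group law.

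\begin{theorem}\label{general}
Let $X$ be K\"unneth with determinantal diagonal.
\begin{itemize}
\item[(1)] There are an exceptional isomorphism $K(X)\cong A(X)$ and an isomorphism of $\LL$-algebras $\Omega^*(X)\cong A(X)\otimes\LL$. Each identifies the pushforward to a point with $\gamma\mapsto\deg(\gamma\tau)$, for a unit $\tau$ of the target ring.
\item[(2)] Suppose that $\Theta$ is a diagonal bundle, and write $[\Theta]=\sum_i m_i[\cV_i^\vee\boxtimes\cW_i]$ with $m_i\in\Z$ and vector bundles $\cV_i,\cW_i$. Then for cobordism one may take
\begin{equation}\label{eq:tau}
\tau=\prod_i\prod_{x,y}\left(\frac{y-x}{y\ominus x}\right)^{m_i},
\end{equation}
where $x$ and $y$ run over the Chern roots of $\cV_i$ and $\cW_i$ in $A(X)$.
\end{itemize}
\end{theorem}

The proofs use the K\"unneth property only to write the single class $[\Theta]$, or $[\cF_1]-[\cF_0]$, as a sum of exterior products. Such presentations of the diagonal are known for partial flag varieties of type A and rational surfaces \cite{PSP}, for quiver Grassmannians of rigid representations \cite{CEFR}, and for the fine moduli spaces studied in \cite{ES,KW}. The last three papers use them to find generators of the Chow ring.

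\subsection{Applications to the diagonal property}
Theorem \ref{general} also gives an obstruction to cutting out the diagonal.

\begin{corollary}\label{quadrics}
A smooth complex quadric of dimension $n\ge1$ has a diagonal bundle if and only if $n\in\{1,2,4\}$. For all other $n$, its diagonal is not even determinantal. The diagonal of the complete flag variety $\operatorname{Sp}_{2n}/B$ is not determinantal for any $n\geq2$.
\end{corollary}

The first assertion was conjectured in \cite{PSP}, where odd-dimensional complex quadrics are handled by topological methods. For topological obstructions on complete flag varieties outside types A and C, see \cite{KP}. In the same way, Speyer's smooth projective toric variety with $K(X)\not\cong A(X)$, recorded in \cite{GP}, cannot have a determinantal diagonal.

\subsection{Structure of the paper}
In Section \ref{sec:atiyah}, we split the Atiyah class of a bundle on a product into two commuting parts $L$ and $-R$. When the bundle cuts out a graph, we show that $\det(f(L)-R)$ acts on cohomology as a ring homomorphism, for every power series $f=z+\cdots$. Section \ref{sec:iso} proves that a suitable $f$ makes the Chern character integral, and Section \ref{sec:HRR} computes the resulting Todd class. Sections \ref{sec:wonderful} and \ref{sec:obstruction} contain the proofs of Theorem \ref{wonderful} and Corollary \ref{quadrics}.

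Several ideas come from earlier work. The Atiyah class was interpreted as a Lie bracket by Kapranov \cite{Kap}, and the Todd class as a Jacobian by Markarian \cite{Mar}. The Koszul computation in Proposition \ref{graph} is of the kind used in residue formulas for vector fields \cite{CL}. Infinitesimal changes of variable in Chern roots are the derivations that occur in the Virasoro constraints of \cite{BLM}.

\section{Partial Atiyah classes}\label{sec:atiyah}

For a smooth projective variety $P$, put $H(P)=\bigoplus_k H^{k,k}(P)$, computed by Dolbeault cohomology. The words ``closed'' and ``class'' always refer to $\db$. A form of type $(k,l)$ has parity $k+l$, and brackets are graded commutators. We normalize the cycle map $A(P)\to H(P)$ so that the Chern character is the trace of the exponential of the curvature, and we normalize $\int_P$ so that a point has integral $1$. All constructions in this section extend linearly to coefficients in a commutative $\C$-algebra.

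It will be useful to consider graphs as well as diagonals. Fix a morphism $j\colon X\to Y$ to a smooth connected projective variety of dimension $n$. Put $P=Y\times X$, and let $\Gamma=\{(j(x),x)\}\cong X$. Assume that $\Gamma$ is the zero scheme of a section $s$ of a vector bundle $\Theta$ of rank $n$ on $P$.

Let $\nabla$ be the $(1,0)$-part of a Chern connection on $\Theta$. The splitting of the cotangent bundle of $P$ gives a decomposition $\nabla=\nabla_Y+\nabla_X$ of operators on $\Theta$-valued forms. Define
$$L=[\db,\nabla_X]\qquad\text{and}\qquad R=-[\db,\nabla_Y].$$
These are closed $(1,1)$-forms with values in $\End\Theta$. The holomorphic differential in $L$ comes from $X$, the one in $R$ comes from $Y$, and the curvature is $L-R$. Since $s$ is holomorphic,
\begin{equation}\label{eq:first}
\db\,\nabla_Xs=Ls\qquad\text{and}\qquad\db\,\nabla_Ys=-Rs.
\end{equation}

\begin{lemma}\label{commute}
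The $\End\Theta$-valued form $B=[\nabla_Y,L]$ satisfies
$$\db B=LR-RL\qquad\text{and}\qquad \db(\nabla_Y\nabla_Xs)=-R\nabla_Xs-L\nabla_Ys-Bs.$$
In particular, the classes of $L$ and $R$ commute.
\end{lemma}

\begin{proof}
As $L$ is closed, the Jacobi identity gives $[\db,B]=[[\db,\nabla_Y],L]=-[R,L]$. By \eqref{eq:first}, we have $\db(\nabla_Y\nabla_Xs)=-R\nabla_Xs-\nabla_Y(Ls)$, and $\nabla_Y(Ls)=L\nabla_Ys+Bs$.
\end{proof}

We may therefore evaluate any power series $g(x,y)$ at the classes of $R$ and $L$.

\begin{lemma}\label{roots}
Suppose that $[\Theta]=\sum_i m_i[\cV_i^\vee\boxtimes\cW_i]$, with $\cV_i$ on $Y$ and $\cW_i$ on $X$. Then
$$\tr g(R,L)=\sum_i m_i\sum_{x,y}g(x,y)\in H(Y)\otimes H(X),$$
where $x$ and $y$ run over the Chern roots of $\cV_i$ and $\cW_i$. If $g$ has constant term $1$, then $\det g(R,L)=\prod_i\prod_{x,y}g(x,y)^{m_i}$. The same product formula holds for $1+tg$, with $g$ arbitrary and $t$ a formal variable.
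\end{lemma}

\begin{proof}
By Lemma \ref{commute},
$$\sum_{a,b\geq0}\frac{(-1)^a}{a!\,b!}\tr(R^aL^b)=\ch(\Theta)=\sum_i m_i\ch(\cV_i^\vee)\boxtimes\ch(\cW_i).$$
The term indexed by $(a,b)$ lies in the summand $H^{a+b}(P,\wedge^aT_Y^\vee\boxtimes\wedge^bT_X^\vee)$ of $H(P)$. Comparing components proves the trace formula for $g=x^ay^b$, hence for all $g$. The rest follows from $\det=\exp\tr\log$.
\end{proof}

A form $\gamma$ on $P$ is a $(0,*)$-form with values in the holomorphic bundle $\wedge T_P^\vee$. We write $\gamma|_\Gamma$ for its restriction as such. This is a $(0,*)$-form on $X$ with values in $\wedge(j^*T_Y^\vee\oplus T_X^\vee)$. Locally, it is a polynomial in odd variables $\alpha^1,\dots,\alpha^n$ and $\theta^1,\dots,\theta^d$, the differentials of holomorphic coordinates on $Y$ and on $X$. The tuples $\alpha$ and $\theta$ are globally defined, with values in $j^*T_Y$ and $T_X$. The ordinary pullback of $\gamma$ to $\Gamma$ is obtained by setting $\alpha=dj(\theta)$.

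More generally, we can substitute for $\alpha$ any odd closed form $w$ with values in $j^*T_Y$, and likewise for $\theta$. Substitution is multiplicative and commutes with $\db$. For closed $\gamma$, the class of the result depends only on the classes of $\gamma$ and $w$: in degree $k$ in $\alpha$, it is a holomorphic contraction of $\gamma\otimes w^{\otimes k}$.

The derivative of $s$ along $Y$ is an isomorphism $j^*T_Y\to\Theta|_\Gamma$. We use its negative to identify these bundles. Since $s$ vanishes on $\Gamma$, we then have
\begin{equation}\label{eq:ds}
(\nabla_Ys)|_\Gamma=-\alpha\qquad\text{and}\qquad(\nabla_Xs)|_\Gamma=dj(\theta).
\end{equation}
For a power series $f(z)=\sum_{k\geq1}f_kz^k$ with $f_1=1$, put
$$w_f=\sum_{k\geq1}f_k\,(L|_\Gamma)^{k-1}dj(\theta).$$
This form is odd and closed, it does not involve $\alpha$, and its $k$th term has type $(k,k-1)$. Pulling a form on $Y$ back to $P$, restricting to $\Gamma$, and substituting $w_f$ for $\alpha$ therefore defines a ring homomorphism
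$$\Phi_f\colon H(Y)\to H(X).$$
For homogeneous $\gamma$, we have
\begin{equation}\label{eq:leading}
\Phi_f(\gamma)=j^*\gamma+\text{terms of higher degree}.
\end{equation}

\begin{proposition}\label{graph}
For all $\gamma\in H(Y)$ and $\delta\in H(X)$, we have
$$\pr_{X*}\Big(\det\big(f(L)-R\big)\cdot(\gamma\boxtimes\delta)\Big)=\Phi_f(\gamma)\,\delta.$$
\end{proposition}

\begin{proof}
By the projection formula and Serre duality, it suffices to show that the two sides have the same integral for all $\gamma$ and $\delta$. Choose closed forms representing these classes, and put
$$M=f(L)-R\qquad\text{and}\qquad \nu=\sum_{k\geq1}f_kL^{k-1}\nabla_Xs+\nabla_Ys.$$
Equations \eqref{eq:first} and \eqref{eq:ds} give $\db\nu=Ms$ and $\nu|_\Gamma=w_f-\alpha$.

Consider the supercommutative algebra of forms on $P$ with values in $\wedge\Theta^\vee$, with the differential $D=\db+\iota_s$, where $\iota_s$ is contraction with $s$. In a local holomorphic frame of $\Theta$, with dual frame $\varepsilon^1,\dots,\varepsilon^n$, set
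$$\Xi^a=\nu^a-\sum_bM^a_b\,\varepsilon^b.$$
These elements are odd, and $D\Xi^a=\db\nu^a-\sum_bM^a_bs^b=0$. They transform as the components of a section of $\Theta$. Hence $\Xi^1\cdots\Xi^n$ is a global $D$-cocycle with values in $\det\Theta$. Its component in $\wedge^n\Theta^\vee\otimes\det\Theta=\cO_P$ is $(-1)^n\det M$, and its component in $\wedge^0\Theta^\vee\otimes\det\Theta$ is $\nu^1\cdots\nu^n$.

Let $z$ be the part of $\Xi^1\cdots\Xi^n\cdot(\gamma\boxtimes\delta)$ of holomorphic degree $n+d$. It is a cocycle of degree $d$ in the Dolbeault resolution of the Koszul complex $\wedge^\bullet\Theta^\vee\otimes\det\Theta\otimes\omega_P$, placed in degrees $-n,\dots,0$. This complex resolves $(\det\Theta\otimes\omega_P)|_\Gamma\cong\omega_X$, so its hypercohomology in degree $d$ is one-dimensional.

There are two functionals on this line. The first takes the $\wedge^n$ component and integrates over $P$. Its value on $z$ is
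$$(-1)^n\int_P\det(M)\,(\gamma\boxtimes\delta).$$
The second restricts the $\wedge^0$ component to $\Gamma$ and integrates over $X$; it is an isomorphism. To evaluate it, note that $\gamma(\alpha)-\gamma(w_f)$ lies locally in the ideal generated by the odd elements $w_f^a-\alpha^a$. Therefore
$$\prod_a(w_f^a-\alpha^a)\cdot\gamma(\alpha)\,\delta=\prod_a(w_f^a-\alpha^a)\cdot\gamma(w_f)\,\delta.$$
The coefficient of $\alpha^1\cdots\alpha^n$ on the right is $(-1)^n\gamma(w_f)\delta$. The two functionals are proportional, so
$$\int_P\det(M)\,(\gamma\boxtimes\delta)=C\int_X\Phi_f(\gamma)\,\delta$$
for a constant $C$ independent of $f$, $\gamma$, and $\delta$. When $f$ is the identity series, we have $\det M=c_n(\Theta)=[\Gamma]$ and $\Phi_f=j^*$. Thus $C=1$.
\end{proof}

\section{Exceptional isomorphisms}\label{sec:iso}

We treat $K$-theory and cobordism together. Let $\sE$ be $K$ or $\Omega^*$, let $\Lambda$ be its coefficient ring $\Z$ or $\LL$, and write $\chi$ for the pushforward to a point. From now on, $f$ is the logarithm of the formal group law of $\sE$, and $e$ is the inverse series. Thus
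$$y\ominus x=e\big(f(y)-f(x)\big)\in\Lambda[[x,y]].$$
In $K$-theory, the first Chern class of a line bundle $\cL$ is $1-[\cL^{-1}]$, and
\begin{equation}\label{eq:Klaw}
e(z)=1-\exp(-z),\qquad f(z)=-\log(1-z),\qquad y\ominus x=\frac{y-x}{1-x}.
\end{equation}
We use two standard facts about a smooth projective variety $Y$.
\begin{itemize}
\item[(E1)] There is a natural $\Lambda$-algebra homomorphism $\ch\colon\sE(Y)\to A(Y)\otimes\Lambda_\Q$ that takes the Chern roots of a bundle in $\sE$ to the $e(x)$, where $x$ runs over its Chern roots in $A(Y)$. We have $\chi(\xi)=\deg(\ch(\xi)\td_Y)$, where $\td_Y=\prod x/e(x)$ is a product over the Chern roots of $T_Y$.
\item[(E2)] Given homogeneous additive generators $b_k$ of $A(Y)$, there are generators $\tilde b_k$ of the $\Lambda$-module $\sE(Y)$ such that $\ch(\tilde b_k)$ equals $b_k$ plus terms of higher codimension.
\end{itemize}
For $K$-theory, see \cite[Chapter 15]{Ful}. For cobordism, (E1) is the universal property applied to a Todd twist of the Chow ring \cite[Theorem 1.2.6 and Section 4.1]{LM}. Statement (E2) follows from $\Omega^*(Y)\otimes_\LL\Z=A(Y)$ \cite[Theorem 1.2.19]{LM} and the graded Nakayama lemma.

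\begin{proposition}\label{integral}
In the setting of Section \ref{sec:atiyah}, suppose that $[\Theta]=\sum_im_i[\cV_i^\vee\boxtimes\cW_i]$. Then the $\Lambda$-algebra homomorphism
$$\Phi_f\circ\ch\colon\sE(Y)\to H(X)\otimes\Lambda$$
takes values in the image of $A(X)\otimes\Lambda$.
\end{proposition}

\begin{proof}
Let $u$ run over the Chern roots of $\cV_i$ in $\sE(Y)$, and let $y$ run over the Chern roots of $\cW_i$ in $A(X)$. Let $Z$ be the coefficient of $t^n$ in
$$\prod_i\prod_{u,y}\big(1+t\,(y\ominus u)\big)^{m_i}.$$
This series has coefficients in $\Lambda$ and is symmetric in each set of roots. Chern classes of positive degree are nilpotent, so $Z$ is a well-defined element of $\sE(Y)\otimes A(X)$.

The map $\ch\otimes1$ replaces $y\ominus u$ by $e(f(y)-x)$. With $M=f(L)-R$, Lemma \ref{roots} shows that it takes the displayed product to $\det(1+t\,e(M))$. Since $\Theta$ has rank $n$, we obtain
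$$(\ch\otimes1)(Z)=\det e(M)=\det(M)\cdot U,\qquad\text{where }U=\det\frac{e(M)}{M}.$$
By the same lemma, $U$ lies in $H(Y)\otimes H(X)\otimes\Lambda$. Write $\td_Y\cdot\,U=\sum_k\gamma_k\boxtimes\delta_k$ and put $v=\sum_k\Phi_f(\gamma_k)\delta_k$. The component of $v$ in codimension zero is $1$. For $\xi\in\sE(Y)$, fact (E1) and Proposition \ref{graph} give
\begin{equation}\label{eq:kernel}
(\chi\otimes1)\big((\xi\otimes1)Z\big)=\pr_{X*}\big(\det(M)\ch(\xi)\td_YU\big)=\Phi_f(\ch\xi)\cdot v.
\end{equation}
The left side comes from $A(X)\otimes\Lambda$. Taking $\xi=1$ shows that $v$ does too. So does $v^{-1}$, because $v-1$ is nilpotent. Multiplying \eqref{eq:kernel} by $v^{-1}$ finishes the proof.
\end{proof}

The next lemma is an argument of Ellingsrud and Str\o mme \cite{ES}.

\begin{lemma}\label{free}
Let $X$ be K\"unneth with determinantal diagonal. Then $A(X)$ is free of finite rank, its intersection pairing is unimodular, and $A(X)\to H(X)$ is injective.
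\end{lemma}

\begin{proof}
The Thom--Porteous formula \cite[Theorem 14.4]{Ful} gives $[\Delta]=c_d(\cF_1-\cF_0)$. Chern classes of a sum of exterior products are integer polynomials in the Chern classes of the factors, so $[\Delta]=\sum_ka_k\boxtimes b_k$ with $a_k,b_k\in A(X)$. Hence $\gamma=\sum_k\deg(\gamma a_k)b_k$ for all $\gamma\in A(X)$. It follows that $A(X)$ is finitely generated and that numerically trivial classes vanish. In particular, torsion classes and classes in the kernel of the cycle map vanish. The same identity gives a left inverse to $A(X)\to\operatorname{Hom}(A(X),\Z)$, which proves unimodularity.
\end{proof}

\begin{lemma}\label{reduce}
Let $X$ be K\"unneth with determinantal diagonal. For some $m$, the projection $\rho\colon Y=X\times\PP^{m-1}\to X$ has a section $j$ whose graph is the zero scheme of a section of a bundle $\Theta$ of rank $\dim Y$ on $Y\times X$. Moreover, $[\Theta]$ is a sum of exterior products.
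\end{lemma}

\begin{proof}
We may assume that $d\geq1$. Let $\sigma\colon\cF_0\to\cF_1$ define the diagonal. Embed $\cF_0$ as a subbundle of $\mathcal M^{\oplus m}$, where $\mathcal M$ is an exterior product of sufficiently ample line bundles. The pushout
$$\mathcal M^{\oplus m}\to(\cF_1\oplus\mathcal M^{\oplus m})/\cF_0$$
is locally the direct sum of $\sigma$ and an identity map, so it has the same ideal of maximal minors. After twisting by $\mathcal M^{-1}$, we may therefore assume that $\cF_0=\cO^{\oplus m}$.

If $\sigma$ had a kernel of dimension at least $2$ at some point, then all of its maximal minors would vanish to order $2$ there. This is impossible, since they generate the ideal of $\Delta$. Near a point of $\Delta$, the map $\sigma$ is thus the direct sum of an identity map and a map $\cO\to\cO^{\oplus d}$ whose entries generate that ideal.

Let $\Theta$ be the tensor product of the pullbacks of $\cF_1$ and $\cO_{\PP^{m-1}}(1)$ to $Y\times X$. It has rank $d+m-1$, and $\cO(-1)\to\cO^{\oplus m}\to\cF_1$ defines a section. By the local description of $\sigma$, its zero scheme projects isomorphically onto $\Delta$. It is therefore the graph of a section of $\rho$. The last assertion follows from the K\"unneth property.
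\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1)]
Take $Y$, $\rho$, $j$, and $\Theta$ from Lemma \ref{reduce}. If a diagonal bundle is given, use it with $Y=X$ and $\rho=j=\id$. By Proposition \ref{integral} and Lemma \ref{free},
$$\zeta=\Phi_f\circ\ch\circ\rho^*$$
is a $\Lambda$-algebra homomorphism $\sE(X)\to A(X)\otimes\Lambda$.

Let $(b_k)$ be a homogeneous basis of $A(X)$, and choose $\tilde b_k$ as in (E2). Since $\rho\circ j=\id$, Equation \eqref{eq:leading} shows that $\zeta(\tilde b_k)$ equals $b_k$ plus terms of higher codimension. Thus $\zeta$ takes a generating family to a basis, and it is an isomorphism. In $K$-theory, the same computation shows that $\zeta([\cO_Z])$ has leading term $[Z]$ for every subvariety $Z$.

By unimodularity, $\chi\circ\zeta^{-1}$ is given by pairing with some $\tau\in A(X)\otimes\Lambda$. Evaluating on a point shows that the component of $\tau$ in codimension zero is $1$, so $\tau$ is a unit.
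\end{proof}

For a diagonal bundle $\Theta$, we denote this isomorphism by $\zeta_\Theta$. By \eqref{eq:kernel}, it can be computed from the class $[\Theta]$ alone.

\section{The Hirzebruch--Riemann--Roch-type formula}\label{sec:HRR}

In this section, $Y=X$, $j=\id$, and $\Theta$ is a diagonal bundle. The restrictions of $L$ and $R$ to $\Gamma=\Delta$ take values in $\End T_X$. They are linear in $\theta$ and in $\alpha$, respectively, and we write them as $L(\theta)$ and $R(\alpha)$.

We allow a third set $\beta$ of odd variables, and work in the cohomology of $X$ with coefficients in $\wedge\big((T_X^\vee)^{\oplus3}\big)\otimes T_X$. For odd classes $a$ and $b$ in this space, substitution defines an odd class
$$a*b=L(a)\,b.$$

\begin{proposition}\label{assoc}
We have $a*b=R(b)\,a$, and the product $*$ is associative.
\end{proposition}

\begin{proof}
Restrict the two identities of Lemma \ref{commute} to $\Delta$. The section $s$ vanishes there, so \eqref{eq:ds} gives equalities of classes
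$$L(\theta)R(\alpha)=R(\alpha)L(\theta)\qquad\text{and}\qquad R(\alpha)\,\theta=L(\theta)\,\alpha.$$
Substituting into the second gives $R(b)a=L(a)b$. Substituting into the first then gives
$$(a*b)*c=R(c)L(a)b=L(a)R(c)b=a*(b*c).\qedhere$$
\end{proof}

\begin{remark}
The bundle $T_X=\Theta|_\Delta$ has curvature $L(\theta)-R(\theta)$. Proposition \ref{assoc} therefore says that Kapranov's Lie bracket on $T_X[-1]$ is the commutator of an associative product. This holds for every variety with a diagonal bundle, K\"unneth or not.
\end{remark}

We recall Berezin's change of variables formula \cite{Ber}. Let $S$ be a supercommutative $\Q$-algebra, and let $w^1,\dots,w^d$ be odd elements of $S[\theta^1,\dots,\theta^d]$ such that $w^i-\theta^i$ has order at least $2$ in $\theta$. Define the Jacobian matrix $J$ by requiring that the part of $w(\theta+\beta)$ linear in $\beta$ be $J\beta$. Then, for every $\gamma\in S[\theta^1,\dots,\theta^d]$, the elements $\gamma$ and $\gamma(w)\det(J)^{-1}$ have the same coefficient of $\theta^1\cdots\theta^d$.

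\begin{proof}[Proofs of Theorems \ref{main} and \ref{general}(2)]
The map $\Phi_f\colon H(X)\to H(X)$ is the substitution $\theta\mapsto w_f$. Apply Berezin's formula at each point of $X$, with the antiholomorphic forms as coefficients. If $J$ is the Jacobian of $w_f$, we obtain
\begin{equation}\label{eq:berezin}
\int_X\gamma=\int_X\Phi_f(\gamma)\det(J)^{-1}.
\end{equation}
The form $J$ is closed, and we now compute with classes. Put $L_0=L(\theta)$ and $R_0=R(\theta)$.

An $\End T_X$-valued class $N$ that does not involve $\beta$ is determined by $N\beta$. Associativity therefore gives $L(\theta^{*k})=L_0^k$ and $R(\theta^{*k})=R_0^k$. It also shows that the part of $(\theta+\beta)^{*k}$ linear in $\beta$ is $\sum_{a+b=k-1}L_0^aR_0^b\beta$. Since $w_f=\sum_kf_k\theta^{*k}$, we find that
$$L(w_f)=f(L_0),\qquad R(w_f)=f(R_0),\qquad J=\frac{f(L_0)-f(R_0)}{L_0-R_0}.$$
Here and below, a quotient denotes the corresponding power series in two commuting variables.

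Put $q(z)=z/e(z)$. Then $\td_X=\det q(L_0-R_0)$, so $\Phi_f(\td_X)=\det q\big(f(L_0)-f(R_0)\big)$. Hence
$$\Phi_f(\td_X)\det(J)^{-1}=\det\frac{L_0-R_0}{e\big(f(L_0)-f(R_0)\big)}=\det\frac{L_0-R_0}{L_0\ominus R_0}.$$
By Lemma \ref{roots}, pulled back to the diagonal, this is the class $\tau$ of \eqref{eq:tau}, formed with the group law of $\sE$. Applying \eqref{eq:berezin} to $\gamma=\ch(\xi)\td_X$ gives
$$\chi(\xi)=\deg\big(\zeta_\Theta(\xi)\,\tau\big).$$
This proves Theorem \ref{general}(2). In $K$-theory, Equation \eqref{eq:Klaw} gives $(y-x)/(y\ominus x)=1-x$, and so
$$\tau=\prod_ic(\cV_i^\vee)^{m_i\rk\cW_i}=c\big(\Theta|_{X\times\{p\}}\big).$$

It remains to prove naturality. Let $\psi\colon\Theta\to(\pi\times\pi)^*\Theta'$ be the given map, and give its target the pulled back connection $\nabla'$. The operator $\nabla'_X\psi-\psi\nabla_X$ is a tensor, and applying $\db$ to it gives $((\pi\times\pi)^*L')\psi-\psi L$. This difference therefore has class zero. Differentiating $\psi(s)=(\pi\times\pi)^*s'$ shows that $\psi|_\Delta=d\pi$. Thus, as classes,
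$$d\pi(w_f)=\sum_kf_k\,L'\big(d\pi(\theta)\big)^{k-1}d\pi(\theta)=\pi^*w'_f.$$
It follows that $\Phi_f\circ\pi^*=\pi^*\circ\Phi'_f$. The Chern character also commutes with $\pi^*$, which completes the proof.
\end{proof}

\section{Wonderful varieties}\label{sec:wonderful}

Put $W=W_\cG$, so that $d=\dim V-1$. A point of $W$ is a tuple of hyperplanes $U_G\subset G$. These satisfy $U_F\subset U_G$ whenever $F\subset G$, because this closed condition holds on a dense subset. We obtain exact sequences
$$0\to\cU_G\to G\otimes\cO_W\to\cL_G\to0$$
that are compatible with the inclusions in $\cG$.

Fix two points $(U_G)$ and $(U'_G)$ of $W$, and put $Q_G=G/U'_G$. For $G\in\cG$, let $N_G$ be the space of families of linear maps $\varphi_F\colon U_F\to Q_F$, indexed by the members $F\subset G$ of $\cG$, that commute with all the maps $U_{F'}\to U_F$ and $Q_{F'}\to Q_F$. The spaces $N_V$ will be the fibers of the diagonal bundle. This is modeled on the construction for quiver Grassmannians in \cite{CEFR}.

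\begin{lemma}\label{bound}
We have $\dim N_G\leq\dim U_G$ for all $G\in\cG$.
\end{lemma}

\begin{proof}
We use induction on $\dim G$. Let $C$ be the sum of the members of $\cG$ contained in $U'_G$, and let $G_1,\dots,G_k$ be the maximal members contained in $C$, where possibly $k=0$. Then $C=G_1\oplus\dots\oplus G_k$, and each $G_i$ is a proper subspace of $G$.

Let $\varphi$ lie in the kernel of the restriction map $N_G\to\bigoplus_iN_{G_i}$, and consider a member $F\subset G$. If $F\subset U'_G$, then $F$ lies in some $G_i$, and $\varphi_F=0$. Otherwise $Q_F\to Q_G$ is an isomorphism, and $\varphi_F$ is determined by $\varphi_G$. Thus $\varphi$ is determined by the linear form $\varphi_G$. Each map $Q_{G_i}\to Q_G$ is zero, so $\varphi_G$ vanishes on $\bigoplus_iU_{G_i}\subset U_G$. By induction,
$$\dim N_G\leq\Big(\dim U_G-\sum_i\dim U_{G_i}\Big)+\sum_i\dim N_{G_i}\leq\dim U_G.\qedhere$$
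\end{proof}

\begin{proof}[Proof of Theorem \ref{wonderful}]
The variety $W$ is built from a projective space by successively blowing up wonderful models of smaller dimension \cite[Sections 3 and 4]{DCP}. By induction and Orlov's blow-up formula \cite{Orl}, it has a full exceptional collection, so it is K\"unneth.

On $W\times W$, let
$$\Theta=\ker\Big(\bigoplus_{G}\cU_G^\vee\boxtimes\cL_G\longrightarrow\bigoplus_{F\subsetneq G}\cU_F^\vee\boxtimes\cL_G\Big),$$
where the map takes the difference of the two composites $U_F\to Q_G$. On fibers, its kernel is $N_V$. Suppose that the second point $p=(U'_G)$ is general. Then every $Q_G\to Q_V$ is an isomorphism, and $\varphi\mapsto\varphi_V$ identifies $N_V$ with $\operatorname{Hom}(U_V,Q_V)$. By semicontinuity, $\dim N_V\geq d$ everywhere, and Lemma \ref{bound} gives equality. Hence the map has constant rank, and $\Theta$ is a subbundle of rank $d$. We have also shown that $\Theta|_{W\times\{p\}}\cong\cU_V^\vee$ for general $p$. The total Chern class of this bundle is $1/(1-h_V)$, and by the K\"unneth property it is independent of $p$.

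The composites $U_G\to G\to Q_G$ define a section $s$ of $\Theta$. Its component indexed by $G$ is pulled back from the standard diagonal bundle $\Theta_G=\cU^\vee\boxtimes\cO(1)$ of $\PP(G^*)$, where $\cU$ is the universal hyperplane. The zero scheme of $s$ is thus the preimage of the diagonal of $\prod_G\PP(G^*)$, which is the diagonal of $W$.

The projection $W\to\PP(G^*)$ satisfies the naturality hypothesis of Theorem \ref{main}, so the last assertion can be checked on $\PP(G^*)$. Put $h=c_1(\cO(1))$. With a product connection on $\Theta_G$, we have $L=h\cdot\id$. Then $w_f=(f(h)/h)\,\theta$, so $\Phi_f(h)=f(h)$, and
$$\zeta_{\Theta_G}\big(1-[\cO(-1)]\big)=\Phi_f(e(h))=e(f(h))=h.\qedhere$$
\end{proof}

\section{Obstructions to the diagonal property}\label{sec:obstruction}

\begin{proof}[Proof of Corollary \ref{quadrics}]
The quadrics of dimensions $1$, $2$, and $4$ are $\PP^1$, $\PP^1\times\PP^1$, and $\operatorname{Gr}(2,4)$. A Grassmannian has the diagonal bundle $\mathcal S^\vee\boxtimes\mathcal Q$, formed from its universal subbundle and quotient, and direct sums give diagonal bundles on products. The remaining varieties in the statement have affine pavings. By Theorem \ref{general}, it suffices to show that they have no exceptional isomorphism $\zeta$.

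Let $X$ be a quadric of dimension $n=3$ or $n\geq5$. Put $m=\lfloor n/2\rfloor$ and $r=n-m-1$, so that $1\leq r<n/2$. Let $h$ be the hyperplane class and $\eta=1-[\cO(-1)]$. For $i\leq r$, the group $A^{n-i}(X)$ is freely generated by the class $l_i$ of a linear space $\PP^i\subset X$, and $h^{n-i}=2l_i$.

A suitable linear section of $X$ of codimension $m+1$ is a union of two $r$-planes meeting in an $(r-1)$-plane. The two $r$-planes are conjugate under the special orthogonal group, so they have the same class in $K(X)$. Therefore
$$\eta^{m+1}=2[\cO_{\PP^r}]-[\cO_{\PP^{r-1}}].$$
Let $b$ be the component of $\zeta(\eta)$ in codimension $2$. Applying $\zeta$ and taking components in codimension $m+2$ gives
$$(m+1)\,h^mb\equiv l_{r-1}\pmod 2.$$
If $n=3$, the left side is even because $m+1=2$. If $n\geq5$, then $A^2(X)=\Z h^2$, so the left side is a multiple of $h^{m+2}=2l_{r-1}$. In both cases we have a contradiction.

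Now let $X=\operatorname{Sp}_{2n}/B$ with $n\geq2$. The universal flag filters the trivial bundle of rank $2n$ with quotients $\cL_1^{\pm1},\dots,\cL_n^{\pm1}$. Put $x_i=c_1(\cL_i)$ and $\eta_i=1-[\cL_i^{-1}]$. The ring $A(X)$ is the quotient of $\Z[x_1,\dots,x_n]$ by the elementary symmetric functions of $x_1^2,\dots,x_n^2$. In $K(X)$, we have
$$\sum_i\frac{\eta_i^2}{1-\eta_i}=\sum_i\big([\cL_i]+[\cL_i^{-1}]-2\big)=0.$$
Applying $\zeta$ and taking components in codimension $3$ shows that $\sum_ix_i^3\in2A(X)$. Hence $\sum_ix_i^2$ divides $\sum_ix_i^3$ in $\mathbb F_2[x_1,\dots,x_n]$. Setting $x_i=0$ for $i\geq3$, we find that $(x_1+x_2)^2$ divides $(x_1+x_2)(x_1^2+x_1x_2+x_2^2)$, which is false.
\end{proof}

\begin{question}
Do Theorems \ref{main} and \ref{general} hold for $K$-theory in positive characteristic? The construction of $\Theta$ in Section \ref{sec:wonderful} works over any field. Our proof of multiplicativity, however, takes place in Hodge cohomology, which in positive characteristic cannot detect equalities of integers.
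\end{question}

\begin{thebibliography}{BEST23}

\bibitem[Ber87]{Ber}
F.~A. Berezin, \emph{Introduction to superanalysis}, Reidel, 1987.

\bibitem[BEST23]{BEST}
A.~Berget, C.~Eur, H.~Spink, and D.~Tseng, Tautological classes of matroids, \emph{Invent. Math.} 233 (2023), 951--1039.

\bibitem[BLM24]{BLM}
A.~Bojko, W.~Lim, and M.~Moreira, Virasoro constraints for moduli of sheaves and vertex algebras, \emph{Invent. Math.} 236 (2024), 387--476.

\bibitem[CL77]{CL}
J.~Carrell and D.~Lieberman, Vector fields and Chern numbers, \emph{Math. Ann.} 225 (1977), 263--273.

\bibitem[CEFR21]{CEFR}
G.~Cerulli Irelli, F.~Esposito, H.~Franzen, and M.~Reineke, Cell decompositions and algebraicity of cohomology for quiver Grassmannians, \emph{Adv. Math.} 379 (2021), 107544.

\bibitem[DCP95]{DCP}
C.~De Concini and C.~Procesi, Wonderful models of subspace arrangements, \emph{Selecta Math.} 1 (1995), 459--494.

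\bibitem[DF10]{DF}
H.~Derksen and A.~Fink, Valuative invariants for polymatroids, \emph{Adv. Math.} 225 (2010), 1840--1892.

\bibitem[DGM26]{DGM}
M.~Dupraz, A.~Gross, and L.~Monin, A Riemann--Roch theorem for Frobenius quotients, arXiv:2607.26176.

\bibitem[ES93]{ES}
G.~Ellingsrud and S.~A. Str\o mme, Towards the Chow ring of the Hilbert scheme of $\PP^2$, \emph{J. Reine Angew. Math.} 441 (1993), 33--44.

\bibitem[EFLS24]{EFLS}
C.~Eur, A.~Fink, M.~Larson, and H.~Spink, Signed permutohedra, delta-matroids, and beyond, \emph{Proc. Lond. Math. Soc.} 128 (2024).

\bibitem[EHL23]{EHL}
C.~Eur, J.~Huh, and M.~Larson, Stellahedral geometry of matroids, \emph{Forum Math. Pi} 11 (2023), e24.

\bibitem[Ful98]{Ful}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GP26]{GP}
R.~Gandhi and E.~Partida, Algebraic cobordism rings of wonderful varieties and matroids, arXiv:2606.12645.

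\bibitem[KP]{KP}
S.~Kaji and P.~Pragacz, Diagonals of flag bundles, preprint.

\bibitem[Kap99]{Kap}
M.~Kapranov, Rozansky--Witten invariants via Atiyah classes, \emph{Compositio Math.} 115 (1999), 71--113.

\bibitem[KW95]{KW}
A.~King and C.~Walter, On Chow rings of fine moduli spaces of modules, \emph{J. Reine Angew. Math.} 461 (1995), 179--187.

\bibitem[LLPP24]{LLPP}
M.~Larson, S.~Li, S.~Payne, and N.~Proudfoot, $K$-rings of wonderful varieties and matroids, \emph{Adv. Math.} 441 (2024), 109554.

\bibitem[LM07]{LM}
M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem[Mar09]{Mar}
N.~Markarian, The Atiyah class, Hochschild cohomology and the Riemann--Roch theorem, \emph{J. Lond. Math. Soc.} 79 (2009), 129--143.

\bibitem[Orl92]{Orl}
D.~Orlov, Projective bundles, monoidal transformations, and derived categories of coherent sheaves, \emph{Izv. Ross. Akad. Nauk Ser. Mat.} 56 (1992), 852--862.

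\bibitem[PSP08]{PSP}
P.~Pragacz, V.~Srinivas, and V.~Pati, Diagonal subschemes and vector bundles, \emph{Pure Appl. Math. Q.} 4 (2008), 1233--1278.

\end{thebibliography}
\end{document}
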